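\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\BB}{\mathbb B}
\newcommand{\Bc}{\overline{\mathbb B}}
\newcommand{\smallsection}[1]{\medskip\noindent\textbf{#1}.}

\title[An elementary proof of the improved fractal Weyl bound]%
{An elementary proof of the improved fractal Weyl bound
for hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dyatlov's improved fractal Weyl bound, valid for
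all convex co-compact hyperbolic manifolds in every dimension. Using a
partition of unity near the limit set and Taylor's formula, we show that
the resonances $s=\frac{n-1}2-i\lambda$ with $\Re\lambda\approx R$ are among
the zeros of $\det(1-A(s))$. Here $A(s)$ is a matrix of size
$\mathcal O(R^{\delta+})$ with entries $\mathcal O(R^{-\Re s+})$, and
$\delta$ is the dimension of the limit set. The bound then follows from
Jensen's formula. No microlocal analysis, symbolic coding, or zeta
function is needed.
\end{abstract}

\maketitle

\addtocounter{section}{1}
\addcontentsline{toc}{section}{1. Introduction}

Let $M=\Gamma\backslash\mathbb H^n$, $n\geq 2$, be a convex co-compact
hyperbolic manifold. The resolvent of its Laplacian,
\begin{equation}
  \label{e:resolvent}
\mathcal R(\lambda)=\Big(-\Delta_M-\frac{(n-1)^2}4-\lambda^2\Big)^{-1}:
L^2_{\mathrm{comp}}(M)\to L^2_{\mathrm{loc}}(M),
\end{equation}
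extends from $\{\Im\lambda>0\}$ to a meromorphic family on $\mathbb C$ with
poles of finite rank~\cite{MM,GZ}. The poles are called resonances, and
the multiplicity of a resonance $\lambda_1\neq0$ is
\begin{equation}
  \label{e:mult}
\rank\oint_{\lambda_1}\mathcal R(\lambda)\,2\lambda\,d\lambda.
\end{equation}
Denote by $\mathcal N(R,\beta)$ the number of resonances, with
multiplicity, such that $R\leq\Re\lambda\leq R+1$ and
$\Im\lambda\geq-\beta$. The purpose of this paper is to give an elementary
proof of the following result of Dyatlov~\cite[Theorem~1]{Dy}.

\begin{theo}
  \label{t:main}
Let $\delta\in[0,n-1]$ be the Hausdorff dimension of the limit set
of~$\Gamma$. Given $\beta\geq0$ and $\varepsilon>0$, one can find $C$ such
that for all large $R$,
\begin{equation}
  \label{e:main}
\mathcal N(R,\beta)\leq CR^{m(\beta,\delta)+\varepsilon},\qquad
m(\beta,\delta):=\min(2\delta+2\beta+1-n,\ \delta).
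\end{equation}
\end{theo}

In~\cite{Dy} multiplicities are defined through an auxiliary Fredholm
family. The proof covers that convention too, see the remark at the end
of~\S\ref{s:proof}. The resolvent estimate~\cite[Theorem~2]{Dy} is a
separate result which we do not consider.

The theorem and the proof given here relate to earlier work as follows.

\smallskip
\noindent 1. The estimate $\mathcal N(R,\beta)=\mathcal O(R^\delta)$ is due
to Guillop\'e--Lin--Zworski~\cite{GLZ} for Schottky groups and to
Datchev--Dyatlov~\cite{DD} in general. Unlike~\eqref{e:main}, it has no
loss of~$\varepsilon$. For surfaces and $\beta<\frac{1-\delta}2$, exponents
below $\delta$ were first found by Naud~\cite{Naud}; see also
Jakobson--Naud~\cite{JN}.

\smallskip
\noindent 2. The only earlier proof of Theorem~\ref{t:main} for general
$\Gamma$ that we know of is the one in~\cite{Dy}. It uses Vasy's extension
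of the Laplacian across conformal infinity~\cite{Vasy}, the
pseudodifferential calculi attached to the stable and unstable foliations
by Dyatlov--Zahl~\cite{DZahl}, propagation estimates for logarithmically
long times, and a normal form obtained from Fourier integral operators. We
keep only its last step, in which $\det(1-A^2)$ is estimated by the
Hilbert--Schmidt norm of $A$ and Jensen's formula is applied.

\smallskip
\noindent 3. For surfaces, the exponent in~\eqref{e:main} has been lowered
in a range of $\beta$ by means of Fourier decay of the Patterson--Sullivan
measure. Cunningham~\cite{Cu} does this starting from the approximate
inverse of~\cite{Dy}, and Soares~\cite{So2} does it with transfer
operators. We do not recover these improvements.

\smallskip
\noindent 4. The arguments closest to ours are those based on transfer
operators for Schottky groups~\cite{GLZ,Naud,JN,So1,So2}. Covering the
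limit set by about $R^\delta$ balls of radius about $R^{-1}$ is the idea
of~\cite{GLZ}. Transfer operators whose branches all contract by the same
small factor were introduced by Dyatlov--Zworski~\cite{DZ}, and their
Hilbert--Schmidt norms were used by Magee--Naud~\cite{MN} and
Soares~\cite{So1,So2}. These works need a Schottky coding and spaces of
holomorphic functions. They reach the resonances by identifying a Fredholm
determinant with the Selberg zeta function, whose zeros are described by
Patterson--Perry~\cite{PP}. We work instead with $C^k$ functions on the
closed ball. This allows cutoffs, which replace the coding, and it gives a
formula for the resolvent itself.

\smallskip
\noindent 5. Two more ingredients are adapted from the thermodynamic
formalism. The identity~\eqref{e:renewal} is a smooth version of the
renewal equations used for orbit counting by Lalley~\cite{Lalley}; see also
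Pollicott--Sharp~\cite{PS}, where Poincar\'e series are continued by means
of transfer operators. Subtracting Taylor polynomials to split a transfer
operator on $C^k$ into a finite rank part and a small part is a device of
Ruelle~\cite{Ruelle}.

\smallsection{Outline of the proof of Theorem~\ref{t:main}}
Realize $\mathbb H^n$ as the unit ball and put $s=\frac{n-1}2-i\lambda$. By
the method of images, continuing the resolvent amounts to continuing the
Poincar\'e series
$$
\Theta_su(x)=\sum_{\gamma\in\Gamma}(1-|\gamma x|^2)^su(\gamma x)
$$
for functions $u$ which are smooth on the closed ball. If $u$ vanishes near
the limit set, the sum is locally finite and has no poles. Moreover, the
sum is unchanged when $u$ is replaced by $|\gamma'|^s\,u\circ\gamma$ with
$\gamma\in\Gamma$.

Cut the part of $u$ near the limit set into $\mathcal O(\tau^{-\delta})$
pieces of diameter about $\tau$, where $\tau$ is slightly less than
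$R^{-1}$, and magnify each piece to unit size by an element of~$\Gamma$.
The sum of the magnified pieces defines an operator $L(s)$ such that
$\Theta_s(1-L(s))$ has no poles. Each magnified piece carries a weight of
size $\tau^{\Re s}$ which oscillates at frequency $\mathcal O(R)$. A
function with such frequencies is very close to a polynomial of fixed
degree on any ball of radius $\tau$. So up to a small error, $L(s)$ is a
matrix $A(s)$ of size $\mathcal O(\tau^{-\delta})$ with entries
$\mathcal O(\tau^{\Re s})$.

The size of this matrix gives the exponent $\delta$ in~\eqref{e:main}. The
sum of the squared moduli of its entries gives the exponent
$2(\delta-\Re s)$, which is $2\delta+2\beta+1-n$ on the line
$\Im\lambda=-\beta$.

\section{Reduction to a matrix}

After recalling the classical facts that we need, we express the resolvent
through the inverse of a matrix, see Proposition~\ref{p:matrix}.

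\subsection{Geometry of the group}

Let $\BB\subset\mathbb R^n$ be the open unit ball with the metric
$4\rho^{-2}|dx|^2$, where $\rho(x):=1-|x|^2$, and let $d$ be the hyperbolic
distance. Note that $\log\rho$ is $1$-Lipschitz with respect to~$d$. Each
isometry $\gamma$ is a M\"obius map and a diffeomorphism of $\Bc$. Writing
$|\gamma'|$ for its Euclidean conformal factor, we have
\begin{equation}
  \label{e:ball}
\rho(\gamma x)=|\gamma'(x)|\rho(x),\qquad
\cosh d(x,y)=1+\frac{2|x-y|^2}{\rho(x)\rho(y)}.
\end{equation}
If $a:=\gamma(0)\neq0$, then $\gamma$ is the inversion in a sphere
orthogonal to $\partial\BB$, with some center $p$ and radius $r$, followed
by an orthogonal map $O$, see~\cite[\S3.4]{Beardon}. Explicitly,
\begin{equation}
  \label{e:mobius}
\gamma x=q+r^2O\frac{x-p}{|x-p|^2},\quad
|\gamma'(x)|=\frac{r^2}{|x-p|^2};\qquad
q=\frac a{|a|^2},\quad r^2=|q|^2-1.
\end{equation}

Let $\Lambda\subset\partial\BB$ be the limit set of $\Gamma$. We assume
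that $\Lambda\neq\emptyset$, since otherwise $M=\mathbb H^n$, which has no
resonances with $\Re\lambda\neq0$. Conjugating $\Gamma$, we also assume
that $0$ lies in the hyperbolic convex hull of $\Lambda$. We use three
properties of the group:
\begin{enumerate}
\item[(G1)] Any neighborhood of $\Lambda$ in $\Bc$ contains all but
finitely many $\Gamma$-translates of any given compact subset of $\BB$.
\item[(G2)] The points $ty$, with $y\in\Lambda$ and $0\leq t<1$, lie within
a uniformly bounded hyperbolic distance of the orbit $\Gamma(0)$.
\item[(G3)] For $0<\tau<1$, a subset of $\Lambda$ whose points are at
Euclidean distances $\geq\tau$ from each other has at most $C\tau^{-\delta}$
elements.
\end{enumerate}
Property (G1) comes from the definition of the limit set, and (G2) holds
because $\Gamma$ acts co-compactly on the convex hull. Property (G3) is
trivial for elementary groups, where $\Lambda$ has two points. Otherwise it
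follows from Sullivan's theorem~\cite[\S3]{Sullivan} that $\Lambda$ carries
a probability measure for which each ball of radius $\tau<1$ centered on
$\Lambda$ has mass between $C^{-1}\tau^\delta$ and $C\tau^\delta$.

\subsection{Scattering resolvent and Poincar\'e series}

From now on we use the parameter $s=\frac{n-1}2-i\lambda$ and write
$\mathcal R_s:=\mathcal R(\lambda)$. The resolvent of $\mathbb H^n$ is a
family $\mathcal R^0_s:C_0^\infty(\BB)\to C^\infty(\BB)$, holomorphic in
$s\in\mathbb C\setminus\mathbb R$, with integral kernel
\begin{equation}
  \label{e:free}
c(s)\,t^s\,{}_2F_1\Big(\frac s2,\frac{s+1}2;s-\frac{n-3}2;t^2\Big),\qquad
t=\frac1{\cosh d(x,y)},
\end{equation}
where $c(s)$ is holomorphic in $\mathbb C\setminus\mathbb R$,
see~\cite[\S2]{GZ}.

Lifting a locally finite partition of unity from $M$ to $\BB$, fix a linear
map $\iota:C_0^\infty(M)\to C_0^\infty(\BB)$ such that
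$\sum_{\gamma\in\Gamma}(\iota f)\circ\gamma=f$. Here functions on $M$ are
identified with $\Gamma$-invariant functions on $\BB$. By~\eqref{e:ball},
the function $t/\rho(x)$ is smooth and positive on $\Bc_x\times\BB_y$.
Therefore~\eqref{e:free}, used for $x$ near $\partial\BB$, shows that
$$
S(s):=\rho^{-s}\mathcal R^0_s\,\iota:C_0^\infty(M)\to C^\infty(\Bc)
\quad\text{is holomorphic in }s\in\mathbb C\setminus\mathbb R.
$$

For $\Re s>n-1$ define the Poincar\'e series
$$
\Theta_s:C(\Bc)\to C(M),\qquad
\Theta_su:=\sum_{\gamma\in\Gamma}(\rho^su)\circ\gamma.
$$
It converges absolutely and locally uniformly, because $\rho^{\Re s}$ is
integrable on $\mathbb H^n$ and $\log\rho$ is Lipschitz. For the same $s$,
the kernel~\eqref{e:free} is integrable in $y$. By Schur's test its sum
over $\Gamma$ defines a bounded operator on $L^2(M)$, which is a right
inverse of $-\Delta_M-s(n-1-s)$ and thus equals $\mathcal R_s$. In our
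notation, this standard formula reads
\begin{equation}
  \label{e:images}
\mathcal R_s=\Theta_sS(s)\quad\text{on }C_0^\infty(M),\qquad
\Re s>n-1,\quad s\notin\mathbb R.
\end{equation}
Finally, \eqref{e:ball} gives
$\rho^s|\gamma'|^s\,u\circ\gamma=(\rho^su)\circ\gamma$, and hence
\begin{equation}
  \label{e:invariance}
\Theta_s\big(|\gamma'|^s\,u\circ\gamma\big)=\Theta_su
\quad\text{for all }\gamma\in\Gamma.
\end{equation}

\subsection{Reduction statement}

Fix $\eta\in(0,1)$ and $C_0>n$, and put
$$
h:=R^{-1},\qquad \tau:=h^{1+\eta},\qquad
\Omega:=\{s\in\mathbb C: |s+iR|<C_0\}.
$$
We always take $R$ large, so that in particular
$\Omega\cap\mathbb R=\emptyset$ and $h|s|\leq2$ on $\Omega$. Constants may
depend on $\Gamma,\eta,C_0$, but not on $R$, on $s\in\Omega$, or on the
index $j$ used below. The notation $a\asymp b$ means
$C^{-1}b\leq a\leq Cb$.

\begin{prop}
  \label{p:matrix}
For large $R$ there is a $D\times D$ matrix $A(s)$, holomorphic in
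$s\in\Omega$, such that
\begin{equation}
  \label{e:entries}
D\leq C\tau^{-\delta},\qquad
|A_{\mu\nu}(s)|\leq C\tau^{\Re s}\quad\text{for all }\mu,\nu,
\end{equation}
the determinant $\det(1-A(s))$ does not vanish identically, and
\begin{equation}
  \label{e:factorization}
\mathcal R_s=H(s)+P(s)\big(1-A(s)\big)^{-1}Q(s)
\quad\text{on }C_0^\infty(M).
\end{equation}
The families $H(s):C_0^\infty(M)\to C(M)$, $P(s):\mathbb C^D\to C(M)$, and
$Q(s):C_0^\infty(M)\to\mathbb C^D$ are holomorphic in $\Omega$.
\end{prop}

No bounds on $H,P,Q$ will be needed. We prove the proposition in the next
three subsections.

\subsection{The transfer operator}

Choose a maximal set of points $y_1,\dots,y_J\in\Lambda$ at distances
$\geq\tau$ from each other. By (G3),
\begin{equation}
  \label{e:J}
J\leq C\tau^{-\delta}.
\end{equation}
Fix $\varphi\in C_0^\infty(\{|x|<2\})$ which is equal to $1$ on
$\{|x|\leq1\}$, and put
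$$
\varphi_j(x):=\varphi\Big(\frac{x-y_j}\tau\Big),\qquad
\chi_j:=\varphi_j\prod_{1\leq l<j}(1-\varphi_l),\qquad
\chi_0:=\prod_{l=1}^J(1-\varphi_l).
$$
Then $\chi_0+\chi_1+\dots+\chi_J=1$, and $\chi_0$ vanishes near $\Lambda$
by maximality. For $j\geq1$, the restriction of $\chi_j$ to $\Bc$ is
supported in the convex set
$$
B_j:=\{x\in\Bc:|x-y_j|\leq2\tau\}.
$$
No point lies in more than $5^n$ of the supports of the $\varphi_j$, so
\begin{equation}
  \label{e:chi}
|\partial^\alpha\chi_j|\leq C_\alpha\tau^{-|\alpha|}.
\end{equation}
The next lemma is the familiar fact that small balls centered on $\Lambda$
can be magnified by the group with bounded distortion.

\begin{lemm}
  \label{l:zoom}
There exist $\gamma_1,\dots,\gamma_J\in\Gamma$ such that on
$\gamma_j^{-1}(B_j)$,
\begin{equation}
  \label{e:zoom}
|\gamma_j'|\asymp\tau;\qquad
|\partial^\alpha\gamma_j|\leq C_\alpha\tau,\quad
\big|\partial^\alpha\log|\gamma_j'|\big|\leq C_\alpha
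\quad\text{for }|\alpha|\geq1.
\end{equation}
\end{lemm}
\begin{proof}
Put $z:=(1-\tau)y_j$. By (G2) there is $\gamma_j\in\Gamma$ such that
$a:=\gamma_j(0)$ satisfies $d(a,z)\leq C$. Then
$\rho(a)\asymp\rho(z)\asymp\tau$, and $|a-z|\leq C\tau$ by~\eqref{e:ball}.
In the notation of~\eqref{e:mobius}, it follows that
$$
|q|-1\asymp\tau,\qquad r^2\asymp\tau,\qquad |q-y_j|\leq C\tau.
$$
If $\gamma_jx\in B_j$, then $|q|-1\leq|\gamma_jx-q|\leq C\tau$, and
therefore
$$
|x-p|=\frac{r^2}{|\gamma_jx-q|}\asymp1.
$$
Now~\eqref{e:zoom} follows by differentiating~\eqref{e:mobius}.
\end{proof}

For functions $u$ on $\Bc$, define
$$
L_j(s)u:=|\gamma_j'|^s\,(\chi_ju)\circ\gamma_j,\qquad
L(s):=\sum_{j=1}^JL_j(s).
$$
By~\eqref{e:invariance} we have $\Theta_sL_j(s)u=\Theta_s(\chi_ju)$.
Summing over $j$, we get
\begin{equation}
  \label{e:renewal}
\Theta_s\big(1-L(s)\big)=\Theta^0_s\quad\text{for }\Re s>n-1,\qquad
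\text{where }\Theta^0_su:=\Theta_s(\chi_0u).
\end{equation}
By (G1) the sum defining $\Theta^0_s$ is locally finite. Thus
$\Theta^0_s:C(\Bc)\to C(M)$ is holomorphic in all of $\mathbb C$.

\subsection{Finite rank approximation}

Fix an integer $k$ such that
\begin{equation}
  \label{e:k}
\eta k>(1+\eta)(C_0+\delta).
$$
On the Banach space $C^k(\Bc)$ we use a norm adapted to the scale $h$, and
seminorms adapted to the smaller scale $\tau$:
$$
\|u\|:=\max_{|\alpha|\leq k}\,\sup_{\Bc}|(h\partial)^\alpha u|,\qquad
[u]_j:=\max_{|\alpha|\leq k}\,\sup_{B_j}|(\tau\partial)^\alpha u|.
$$
Each $L_j(s)$ is a holomorphic family of bounded operators on this space.

\begin{lemm}
  \label{l:branch}
For $s\in\Omega$ and $u\in C^k(\Bc)$ we have
$\|L_j(s)u\|\leq C\tau^{\Re s}[u]_j$.
\end{lemm}
\begin{proof}
The function $L_j(s)u$ is supported in $\gamma_j^{-1}(B_j)$,
where~\eqref{e:zoom} holds. By~\eqref{e:chi}, the derivatives of $\chi_ju$
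of order $l\leq k$ are bounded by $C\tau^{-l}[u]_j$. When
$(\chi_ju)\circ\gamma_j$ is differentiated by the chain rule, such a
derivative is multiplied by $l$ factors, each of which is a derivative of
$\gamma_j$ and so is $\mathcal O(\tau)$. Hence
$$
\big|\partial^\alpha\big((\chi_ju)\circ\gamma_j\big)\big|\leq C[u]_j,
\qquad|\alpha|\leq k.
$$
Next, write $|\gamma_j'|^s=\exp(s\log|\gamma_j'|)$. Since $h|s|\leq2$ and
$|\Re s|\leq C_0$, \eqref{e:zoom} gives
$$
\big|(h\partial)^\alpha|\gamma_j'|^s\big|\leq C\tau^{\Re s}
\quad\text{on }\gamma_j^{-1}(B_j),\qquad|\alpha|\leq k.
$$
The product rule finishes the proof.
\end{proof}

The Taylor polynomial of $u\in C^k(\Bc)$ of degree $k-1$ at $y_j$ is
$$
T_ju=\sum_{|\alpha|<k}(h\partial)^\alpha u(y_j)\,e_{j\alpha},\qquad
e_{j\alpha}(x):=\frac1{\alpha!}\Big(\frac{x-y_j}h\Big)^\alpha.
$$
The derivatives of $u$ of order $k$ are at most $h^{-k}\|u\|$. So by
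Taylor's formula,
$|\partial^\alpha(u-T_ju)|\leq C\tau^{k-|\alpha|}h^{-k}\|u\|$ on $B_j$ for
$|\alpha|\leq k$. Since $\tau/h=h^\eta\leq1$, we obtain
\begin{equation}
  \label{e:taylor}
[u-T_ju]_j\leq Ch^{\eta k}\|u\|,\qquad [e_{j\alpha}]_j\leq C.
\end{equation}
Let $D$ be the number of pairs $(j,\alpha)$ with $1\leq j\leq J$ and
$|\alpha|<k$, and use these pairs to label the coordinates of
$\mathbb C^D$. Then
\begin{equation}
  \label{e:split}
L(s)=U(s)V+E(s),\qquad E(s):=\sum_{j=1}^JL_j(s)(1-T_j),
\end{equation}
where $V:C^k(\Bc)\to\mathbb C^D$ and $U(s):\mathbb C^D\to C^k(\Bc)$ are
given by
$$
(Vu)_{j\alpha}:=(h\partial)^\alpha u(y_j),\qquad
U(s)v:=\sum_{j,\alpha}v_{j\alpha}\,L_j(s)e_{j\alpha}.
$$
Lemma~\ref{l:branch} together with~\eqref{e:J}, \eqref{e:taylor},
and~\eqref{e:k} shows that for large $R$,
\begin{equation}
  \label{e:E}
\|E(s)\|\leq C\tau^{\Re s-\delta}h^{\eta k}
\leq Ch^{\eta k-(1+\eta)(C_0+\delta)}\leq\frac12,\qquad s\in\Omega.
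\end{equation}

\subsection{End of the proof}

By~\eqref{e:E}, the operator $K(s):=(1-E(s))^{-1}$ is holomorphic in
$\Omega$ and has norm at most $2$. Put
$$
A(s):=VK(s)U(s).
$$
We have $D\leq C\tau^{-\delta}$ by~\eqref{e:J}. Every coordinate of $Vu$ is
bounded by $\|u\|$. Therefore, by Lemma~\ref{l:branch}
and~\eqref{e:taylor}, the entries of $A(s)$ in the column $(j,\alpha)$ are
bounded by
$$
\|K(s)L_j(s)e_{j\alpha}\|\leq2\|L_j(s)e_{j\alpha}\|\leq C\tau^{\Re s}.
$$
This proves~\eqref{e:entries}.

Let now $s$ lie in the nonempty open set $\Omega\cap\{\Re s>n\}$. There
$A(s)$ has norm $\mathcal O(\tau^{n-\delta})$, so $1-A(s)$ is invertible
for large $R$. By~\eqref{e:renewal} and~\eqref{e:split},
$$
\Theta_s=\Theta^0_sK+\Theta_sUVK\quad\text{on }C^k(\Bc).
$$
Multiplying on the right by $U$ gives $\Theta_sU(1-A)=\Theta^0_sKU$. We
solve for $\Theta_sU$, substitute back, and use~\eqref{e:images} to find
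$$
\mathcal R_s=\Theta^0_sKS+\big(\Theta^0_sKU\big)(1-A)^{-1}\big(VKS\big).
$$
This is~\eqref{e:factorization} with $H:=\Theta^0_sKS$, $P:=\Theta^0_sKU$,
and $Q:=VKS$, all of which are holomorphic in $\Omega$. Both sides are
meromorphic in the disk $\Omega$, so the identity holds throughout
$\Omega$. Proposition~\ref{p:matrix} is proved.\qed

\section{Determinant estimates}

With $A(s)$ from Proposition~\ref{p:matrix}, consider the holomorphic
function
$$
F(s):=\det\big(1-A(s)^2\big)=\det\big(1-A(s)\big)\det\big(1+A(s)\big),
\qquad s\in\Omega.
$$

\begin{prop}
  \label{p:det}
For large $R$ and $s\in\Omega$,
\begin{align}
  \label{e:upper}
\log|F(s)|&\leq C\min\big(\tau^{2(\Re s-\delta)},\
\tau^{-\delta}\log(1/\tau)\big);\\
  \label{e:lower}
\log|F(s)|&\geq-C\tau^{2(\Re s-\delta)}\quad\text{if }\Re s\geq n.
\end{align}
\end{prop}
\begin{proof}
Let $z_1,\dots,z_D$ be the eigenvalues of $A(s)$, so that
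$F(s)=\prod_l(1-z_l^2)$. Writing $A(s)$ in triangular form in an
orthonormal basis and using~\eqref{e:entries}, we get
\begin{equation}
  \label{e:hs}
\sum_l|z_l|^2\leq\|A(s)\|_{\HS}^2=\sum_{\mu,\nu}|A_{\mu\nu}(s)|^2
\leq C\tau^{2(\Re s-\delta)}.
\end{equation}
Now $\log|F(s)|\leq\sum_l\log(1+|z_l|^2)$. Each term of this sum is at most
$|z_l|^2$, and by~\eqref{e:hs} it is also at most $C\log(1/\tau)$. This
gives the two bounds in~\eqref{e:upper}. If $\Re s\geq n$,
then~\eqref{e:hs} shows that $|z_l|^2\leq\frac12$ for large $R$. Hence
$\log|1-z_l^2|\geq-2|z_l|^2$, and~\eqref{e:lower} follows.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
  \label{s:proof}

We first check that~\eqref{e:factorization} controls multiplicities. For a
meromorphic family of operators $\mathcal T(s):X\to Y$, let
$\deg_{s_1}\mathcal T$ be the dimension of the space of principal parts at
$s_1$ of the functions $\mathcal T(s)f(s)$, where $f$ runs over all
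$X$-valued polynomials in $s$. If $H,P,Q$ are holomorphic near $s_1$, then
\begin{equation}
  \label{e:deg}
\deg_{s_1}(H+P\mathcal TQ)\leq\deg_{s_1}\mathcal T.
\end{equation}
Indeed, the principal part of $(H+P\mathcal TQ)f$ is a linear function of
the principal part of $\mathcal TQf$, and the latter does not change when
$Qf$ is replaced by its Taylor polynomial of high enough degree.

\begin{lemm}
  \label{l:mult}
The multiplicity of a resonance $s_1\in\Omega$ is at most
$\deg_{s_1}\mathcal R_s$, and $\deg_{s_1}\mathcal R_s$ is at most the order
of vanishing $\ord_{s_1}F$.
\end{lemm}
\begin{proof}
The first claim follows from~\eqref{e:mult} by taking $f=2\lambda f_0$ with
$f_0$ independent of $s$. Since the poles have finite rank and
$C_0^\infty(M)$ is dense in $L^2_{\mathrm{comp}}(M)$, it makes no
difference which of these two spaces is used as $X$.

For the second claim we use the Smith normal form. After multiplication on
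both sides by matrices which are holomorphic and invertible near $s_1$, the
matrix $1-A(s)$ becomes diagonal with entries $(s-s_1)^{\nu_l}$, where
$\nu_l\geq0$. The inverse of this diagonal matrix has degree $\sum_l\nu_l$.
By~\eqref{e:factorization} and~\eqref{e:deg},
\[
\deg_{s_1}\mathcal R_s\leq\sum_l\nu_l=\ord_{s_1}\det(1-A)\leq\ord_{s_1}F.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\sigma:=\frac{n-1}2-\beta$, so that
$$
m:=m(\beta,\delta)=\min\big(2(\delta-\sigma),\ \delta\big).
$$
Since the Laplacian is self-adjoint, no resonance has both $\Re\lambda>0$
and $\Im\lambda>0$. Thus the resonances counted by $\mathcal N(R,\beta)$
lie in the rectangle
\begin{equation}
  \label{e:box}
\sigma\leq\Re s\leq\tfrac{n-1}2,\qquad -R-1\leq\Im s\leq-R.
\end{equation}
Fix $\eta\in(0,1)$ and put
$$
b:=n+\frac1\eta,\qquad s_0:=b-iR,\qquad
r_1:=b-\sigma+\frac\eta2,\qquad r_2:=b-\sigma+\eta.
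$$
As $b-\sigma\geq1/\eta$, we have $(b-\sigma)^2+1\leq r_1^2$. So the
rectangle~\eqref{e:box} is contained in the disk $\{|s-s_0|\leq r_1\}$.

We apply the previous results with $C_0:=b+r_2+1$, so that $\Omega$
contains the larger disk $\{|s-s_0|\leq r_2\}$. On that disk
$\Re s\geq\sigma-\eta$, and~\eqref{e:upper} gives
$$
\log|F(s)|\leq C\tau^{-m-2\eta}.
$$
Since $b\geq n$ and $2(\delta-b)\leq m$, \eqref{e:lower} gives
$\log|F(s_0)|\geq-C\tau^{-m}$. By Lemma~\ref{l:mult} and Jensen's formula,
$$
\begin{aligned}
\mathcal N(R,\beta)\leq\sum_{|s_1-s_0|\leq r_1}\ord_{s_1}F
&\leq\frac1{\log(r_2/r_1)}\,
\max_{|s-s_0|=r_2}\log\frac{|F(s)|}{|F(s_0)|}\\
&\leq C\tau^{-m-2\eta}=CR^{(1+\eta)(m+2\eta)}.
\end{aligned}
$$
For $\eta$ small enough the last exponent is at most $m+\varepsilon$, which
proves~\eqref{e:main}.
\end{proof}

\noindent\textbf{Remark.}
We explain why the same bound holds with the multiplicities used
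in~\cite[(4.2)]{Dy}. Nothing above depends on this remark. Those
multiplicities are the numbers
$\frac1{2\pi i}\tr\oint_{s_1}\mathcal P^{-1}\partial_s\mathcal P\,ds$,
where $\mathcal P$ is the holomorphic Fredholm family of
Vasy~\cite{Vasy}. It acts on a compact manifold containing $M$, and the
restriction of $\mathcal P^{-1}$ to $M$ is $\mathcal R_s$ multiplied on both
sides by nonvanishing functions which are holomorphic in $s$.

By the Gohberg--Sigal factorization~\cite{GS}, which is the Smith normal
form for Fredholm families, the above trace equals
$\deg_{s_1}\mathcal P^{-1}$. By the nontrapping
estimate~\cite[Theorem~4.8]{Vasy} (see also~\cite[Chapter~5]{DZbook}), for
large $R$ there is an absorbing operator $W$ with kernel in
$C_0^\infty(M\times M)$ such that $G:=(\mathcal P-iW)^{-1}$ is holomorphic
near the rectangle~\eqref{e:box}. The resolvent identity
$$
\mathcal P^{-1}=G-iGWG-G\,(W\mathcal P^{-1}W)\,G
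$$
and~\eqref{e:deg} then give
$\deg_{s_1}\mathcal P^{-1}\leq\deg_{s_1}\mathcal R_s$. So
Lemma~\ref{l:mult}, and with it Theorem~\ref{t:main}, holds for these
multiplicities as well.

\begin{thebibliography}{DyZw20}

\bibitem[Be83]{Beardon} A.~F.~Beardon,
\emph{The geometry of discrete groups},
Graduate Texts in Mathematics \textbf{91}, Springer, 1983.

\bibitem[Cu26]{Cu} T.~Cunningham,
\emph{Improved fractal Weyl bounds matching improved spectral gaps for
hyperbolic surfaces and open quantum maps},
preprint, arXiv:2602.20392.

\bibitem[DaDy13]{DD} K.~Datchev and S.~Dyatlov,
\emph{Fractal Weyl laws for asymptotically hyperbolic manifolds},
Geom. Funct. Anal. \textbf{23} (2013), 1145--1206.

\bibitem[Dy19]{Dy} S.~Dyatlov,
\emph{Improved fractal Weyl bounds for hyperbolic manifolds},
with an appendix by D.~Borthwick, S.~Dyatlov, and T.~Weich,
J. Eur. Math. Soc. \textbf{21} (2019), 1595--1639; arXiv:1512.00836.

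\bibitem[DyZa16]{DZahl} S.~Dyatlov and J.~Zahl,
\emph{Spectral gaps, additive energy, and a fractal uncertainty principle},
Geom. Funct. Anal. \textbf{26} (2016), 1011--1094.

\bibitem[DyZw19]{DZbook} S.~Dyatlov and M.~Zworski,
\emph{Mathematical theory of scattering resonances},
Graduate Studies in Mathematics \textbf{200}, AMS, 2019.

\bibitem[DyZw20]{DZ} S.~Dyatlov and M.~Zworski,
\emph{Fractal uncertainty for transfer operators},
Int. Math. Res. Not. (2020), 781--812.

\bibitem[GoSi71]{GS} I.~C.~Gohberg and E.~I.~Sigal,
\emph{An operator generalization of the logarithmic residue theorem and
the theorem of Rouch\'e},
Math. USSR Sb. \textbf{13} (1971), 603--625.

\bibitem[GLZ04]{GLZ} L.~Guillop\'e, K.~K.~Lin, and M.~Zworski,
\emph{The Selberg zeta function for convex co-compact Schottky groups},
Comm. Math. Phys. \textbf{245} (2004), 149--176.

\bibitem[GuZw95]{GZ} L.~Guillop\'e and M.~Zworski,
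\emph{Polynomial bounds on the number of resonances for some complete
spaces of constant negative curvature near infinity},
Asymptotic Anal. \textbf{11} (1995), 1--22.

\bibitem[JaNa16]{JN} D.~Jakobson and F.~Naud,
\emph{Resonances and density bounds for convex co-compact congruence
subgroups of $SL_2(\mathbb Z)$},
Israel J. Math. \textbf{213} (2016), 443--473.

\bibitem[La89]{Lalley} S.~P.~Lalley,
\emph{Renewal theorems in symbolic dynamics, with applications to geodesic
flows, noneuclidean tessellations and their fractal limits},
Acta Math. \textbf{163} (1989), 1--55.

\bibitem[MaNa20]{MN} M.~Magee and F.~Naud,
\emph{Explicit spectral gaps for random covers of Riemann surfaces},
Publ. Math. IH\'ES \textbf{132} (2020), 137--179.

\bibitem[MaMe87]{MM} R.~Mazzeo and R.~Melrose,
\emph{Meromorphic extension of the resolvent on complete spaces with
asymptotically constant negative curvature},
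J. Funct. Anal. \textbf{75} (1987), 260--310.

\bibitem[Na14]{Naud} F.~Naud,
\emph{Density and location of resonances for convex co-compact hyperbolic
surfaces},
Invent. Math. \textbf{195} (2014), 723--750.

\bibitem[PaPe01]{PP} S.~J.~Patterson and P.~A.~Perry,
\emph{The divisor of Selberg's zeta function for Kleinian groups},
Duke Math. J. \textbf{106} (2001), 321--390.

\bibitem[PoSh94]{PS} M.~Pollicott and R.~Sharp,
\emph{Orbit counting for some discrete groups acting on simply connected
manifolds with negative curvature},
Invent. Math. \textbf{117} (1994), 275--302.

\bibitem[Ru90]{Ruelle} D.~Ruelle,
\emph{An extension of the theory of Fredholm determinants},
Publ. Math. IH\'ES \textbf{72} (1990), 175--193.

\bibitem[So23]{So1} L.~Soares,
\emph{Improved fractal Weyl bounds for convex cocompact hyperbolic surfaces
and large resonance-free regions},
arXiv:2301.03023.

\bibitem[So26]{So2} L.~Soares,
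\emph{Resonance counting and spectral gaps for hyperbolic surfaces via
Fourier decay},
preprint, arXiv:2610.17276.

\bibitem[Su79]{Sullivan} D.~Sullivan,
\emph{The density at infinity of a discrete group of hyperbolic motions},
Publ. Math. IH\'ES \textbf{50} (1979), 171--202.

\bibitem[Va12]{Vasy} A.~Vasy,
\emph{Microlocal analysis of asymptotically hyperbolic spaces and
high-energy resolvent estimates},
in \emph{Inverse problems and applications: Inside Out II},
MSRI Publications \textbf{60} (2012), 487--528.

\end{thebibliography}

\end{document}
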